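\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, hyperref, a4wide}

\newtheorem{thm}{Theorem}
\newtheorem*{question}{Question}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Dirac spectra in a conformal class via local Green operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Dahl showed that on a closed spin manifold of dimension $n\geq3$ one can prescribe finitely many simple Dirac eigenvalues by choosing the metric. We prove that this is impossible within any fixed conformal class, even if the volume is left free: for all metrics in the class and all $j\geq k$, the $j$-th eigenvalue of either sign is at most $C(j/k)^{1/n}$ times the $k$-th eigenvalue of either sign, in absolute value. We also prove a converse. Together, the two results determine up to bounded factors which finite parts of the non-zero Dirac spectrum, and which volumes, occur in a conformal class.
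\end{abstract}

\vspace{0.5cm}

A well-known theorem of Colin de Verdi\`ere says that the low eigenvalues of the Laplacian satisfy no relations at all.
\begin{thm}[\cite{CdV}]\label{cdv}
On a closed connected manifold of dimension at least three, every sequence $0=\mu_0<\mu_1\leq\dots\leq\mu_N$ is the beginning of the Laplace spectrum of some Riemannian metric.
\end{thm}

Dahl obtained a counterpart for the Dirac operator. In its statement, an eigenvalue is \textit{simple} if it has the least multiplicity allowed by the symmetries of the operator. Recall that the spectrum is symmetric about zero unless $n\equiv3\pmod 4$.
\begin{thm}[\cite{Dah}]\label{dahl}
Let $M$ be a closed connected spin manifold of dimension $n\geq3$, and let $\Sigma\subset(-L,L)\setminus\{0\}$ be a finite set, symmetric about zero if $n\not\equiv3\pmod4$. For some metric on $M$, the non-zero Dirac eigenvalues in $(-L,L)$ are simple and form the set $\Sigma$.
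\end{thm}

How much of this freedom survives when the conformal class is fixed? The general problem is surveyed by Jammes in \cite{Jam1}. He proved that in dimension $n\geq 5$ conformal changes suffice to prescribe finitely many eigenvalues of the Hodge Laplacian in degrees $2\leq p\leq n-2$, $p\neq n/2$, together with the volume \cite{Jam2}; see \cite{Jam3} for the Steklov problem. For the Dirac operator, let $0<\lambda_1^+\leq\lambda_2^+\leq\dots$ be the positive eigenvalues and $-\lambda_1^-\geq-\lambda_2^-\geq\dots$ the negative ones, repeated according to their complex multiplicity. In a conformal class, the product $\lambda_1^+\Vol^{1/n}$ is bounded away from zero by work of Lott \cite{Lot} and Ammann \cite{Amm}, and it is unbounded above by work of Ammann and Jammes \cite{AJ}. The lower bound restricts the spectrum only relative to the volume, so these results leave the following open.
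\begin{question}
Can the metric in Theorem \ref{dahl} be chosen in a given conformal class? If not, which finite parts of the Dirac spectrum occur in the class?
\end{question}

We show that the answer to the first part is negative for every manifold and every conformal class.

\begin{thm}\label{main}
Let $(M,g_0)$ be a closed connected Riemannian spin manifold of dimension $n\geq2$. There is a constant $C$ such that for every metric $g$ conformal to $g_0$, all integers $j\geq k\geq1$ and all signs $\varepsilon,\varepsilon'$,
\begin{equation*}
\lambda_j^{\varepsilon}(g)\leq C\left(\frac{j}{k}\right)^{1/n}\lambda_k^{\varepsilon'}(g).
\end{equation*}
\end{thm}

In particular, the ratios $\lambda_{k+1}^\pm/\lambda_k^\pm$ and $\lambda_k^\pm/\lambda_k^\mp$ are bounded independently of $k$ and of the conformal factor. A conformal change can therefore neither isolate an eigenvalue from the following ones nor make one half of the spectrum much sparser than the other. Theorem \ref{dahl} produces both phenomena (the second when $n\equiv 3\pmod 4$), so for $n\geq3$ the constant has to depend on the conformal class. Our second result says that, up to a constant, there are no further restrictions.

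\begin{thm}\label{converse}
Let $(M,g_0)$ be as in Theorem \ref{main}. There is a constant $C$ with the following property. Suppose that $0<a_1\leq\dots\leq a_N$ and $V>0$ satisfy
\begin{equation}\label{admissible}
a_j\leq (j/k)^{1/n}a_k\quad(1\leq k\leq j\leq N),\qquad Va_N^n\geq N.
\end{equation}
Then there is a metric $g$ conformal to $g_0$ such that $\Vol(M,g)=V$ and
\begin{equation*}
C^{-1}a_k\leq\lambda_k^\pm(g)\leq Ca_k\quad\text{for }1\leq k\leq N.
\end{equation*}
\end{thm}

Conversely, the first $N$ eigenvalues of each sign of any metric in the class are within a bounded factor of a sequence satisfying (\ref{admissible}), with $V$ its volume; we check this after the proof. This answers the second part of the Question up to a constant depending only on the conformal class and the spin structure.

Theorem \ref{main} has the shape of the universal inequalities of Payne--P\'olya--Weinberger \cite{PPW} and Cheng--Yang \cite{CY} for Euclidean domains, but no curvature or extrinsic term appears in it. Recent work on Dirac eigenvalues in a conformal class concerns their minimization at fixed volume \cite{Mar} and the comparison of metrics with pointwise ordered conformal factors \cite{QSW}. We instead compare different eigenvalues of one arbitrary metric, by restricting its Green operator to small balls. Clifford multiplication by a frame shows that a ball on which this operator is large contributes to both halves of the spectrum. A Hardy inequality shows that if there are few disjoint such balls then there are few small eigenvalues. Counting eigenvalues by disjoint balls is a classical strategy for Schr\"odinger operators \cite{Fef}, \cite{GNY}. The difficulty here is that the operator is indefinite and its Green kernel is odd to leading order.

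\subsection*{Preliminaries on the Green operator.} General references are \cite{Gin} for Dirac operators, \cite[Ch. 7]{Tay} for kernels of pseudodifferential operators and \cite{Sim} for singular values. Distances $d$, balls and unlabelled integrals refer to $g_0$. We write $x\lesssim y$ if $x\leq Cy$ with $C$ depending only on $(M,g_0)$ and the spin structure, and $x\asymp y$ if $x\lesssim y\lesssim x$. Such constants never depend on the conformal factor.

Let $D$ be the Dirac operator of $g_0$, and $\gamma$ Clifford multiplication, so that $\gamma(\xi)^*=-\gamma(\xi)$ and $\gamma(\xi)^2=-|\xi|^2$. Let $\Pi$ be the orthogonal projection onto $\ker D$ and $h=\dim_{\mathbb C}\ker D$. The Green operator $G$ is the self-adjoint operator with $GD=DG=1-\Pi$ and $G\Pi=0$. It is a classical pseudodifferential operator of order $-1$, whose principal symbol is a scalar multiple of $\gamma(\xi)/|\xi|^2$. Its kernel satisfies $|G(x,y)|\lesssim d(x,y)^{1-n}$. The kernel of an operator of order $-2$ is $O(d^{3/2-n})$, an exponent chosen to absorb the logarithm when $n=2$. Consequently, in normal coordinates and a radially parallel trivialization on a small ball of radius $t$,
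\begin{equation}\label{kernel}
G(x,y)=-\frac{\gamma(x-y)}{\omega\,|x-y|^n}+O\big(t^{1/2}|x-y|^{1-n}\big),
\end{equation}
uniformly in the center. Here $\omega=\Vol(S^{n-1})$, and $\gamma$ is the constant Clifford multiplication of $\mathbb{R}^n$.

Let $g=f^2g_0$ with $f$ smooth and positive. By conformal covariance \cite{Hit}, the Dirac operator of $g$ is unitarily equivalent to $f^{-1/2}Df^{-1/2}$ on $L^2(g_0)$. The kernel of the latter is $f^{1/2}\ker D$, and its inverse on the orthogonal complement is the compression of the compact self-adjoint operator
\begin{equation*}
K=f^{1/2}Gf^{1/2}.
\end{equation*}
Let $\kappa_1^\pm\geq\kappa_2^\pm\geq\dots$ be the positive eigenvalues of $\pm K$, and let $s_1\geq s_2\geq\dots$ denote singular values. The min-max principle gives
\begin{equation}\label{interlace}
\kappa_{k+h}^\pm\leq\frac{1}{\lambda_k^\pm(g)}\leq\kappa_k^\pm\leq s_k(K).
\end{equation}
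We will use Ky Fan's inequalities $s_{k+l-1}(S+T)\leq s_k(S)+s_l(T)$ and $s_{k+l-1}(ST)\leq s_k(S)s_l(T)$, and his maximum principle: for orthonormal $\phi_1,\dots,\phi_j$,
\begin{equation}\label{fan}
\pm\sum_{i=1}^j\langle K\phi_i,\phi_i\rangle\leq S_j^\pm:=\kappa_1^\pm+\dots+\kappa_j^\pm.
\end{equation}

Set $\Lambda=(1+D^2)^{1/2}$ and $\|u\|_{1/2}^2=\langle\Lambda u,u\rangle$. Cwikel's theorem \cite{Cwi} states that on $\mathbb{R}^n$, for $p>2$, the $l$-th singular value of $a(x)b(-i\nabla)$ is at most $C_{n,p}\,l^{-1/p}\|a\|_{L^p}\|b\|_{L^{p,\infty}}$. Take $p=2n$ and $b(\xi)=(1+|\xi|^2)^{-1/4}$. Using a finite partition of unity, we obtain for $0\leq W\in L^n(M)$
\begin{equation}\label{cwikel}
s_l(W^{1/2}\Lambda^{-1/2})^2\lesssim\Big(\frac1l\int W^n\Big)^{1/n}.
\end{equation}

\begin{lemma}\label{weights}
Let $w,W\geq0$ be bounded functions and $\alpha\geq0$. If $\int w|u|^2\leq\alpha\|u\|_{1/2}^2+\int W|u|^2$ for all smooth spinors $u$, then for all $k\geq1$
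\begin{equation*}
s_k(w^{1/2}Gw^{1/2})\lesssim\alpha+\Big(\frac1k\int W^n\Big)^{1/n}.
\end{equation*}
\end{lemma}
\begin{proof}
For $T=w^{1/2}\Lambda^{-1/2}$, the hypothesis and min-max give $s_l(T)^2\leq\alpha+s_l(W^{1/2}\Lambda^{-1/2})^2$. Now $w^{1/2}Gw^{1/2}=T(\Lambda^{1/2}G\Lambda^{1/2})T^*$, and the middle factor is bounded. Hence the $k$-th singular value is $\lesssim s_l(T)^2$ with $l=\lceil k/2\rceil$, and we apply (\ref{cwikel}).
\end{proof}

\subsection*{The local norms.} Let $\mu$ be the measure $f\,d\mathrm{vol}_{g_0}$. For a measurable set $\Omega\subset M$ define
\begin{equation*}
J(\Omega)=\|\one_\Omega K\one_\Omega\|,\qquad J^\pm(\Omega)=\sup\big\{\pm\langle K\phi,\phi\rangle:\ \|\phi\|\leq1,\ \phi=0\text{ outside }\Omega\big\}.
\end{equation*}
These increase with $\Omega$, and $J=\max(J^+,J^-)$. Equivalently, $J(\Omega)$ is the norm on $L^2(\Omega,\mu)$ of the operator $\phi\mapsto\int_\Omega G(\cdot,y)\phi(y)\,d\mu(y)$. Part (a) of the next lemma is a version of David's growth condition for measures on which a singular integral is bounded \cite{Dav}. Part (b) is what links the two halves of the spectrum.

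\begin{lemma}\label{local}
There is $r_0>0$, independent of $f$ and smaller than the injectivity radius, such that whenever $\Omega$ lies in a ball of radius $t\leq r_0$,
\begin{equation*}
\mathrm{(a)}\ \ \mu(\Omega)\lesssim t^{n-1}J(\Omega),\qquad\mathrm{(b)}\ \ J(\Omega)\lesssim\min\big(J^+(\Omega),J^-(\Omega)\big).
\end{equation*}
\end{lemma}
\begin{proof}
(a) In the coordinates and trivialization of (\ref{kernel}), take a constant unit spinor $s$ and put
\begin{equation*}
I=\mathrm{Re}\iint_{\Omega\times\Omega}\langle\gamma(x-y)G(x,y)s,s\rangle\,d\mu(x)\,d\mu(y).
\end{equation*}
By (\ref{kernel}), $\gamma(x-y)G(x,y)=\omega^{-1}|x-y|^{2-n}(1+O(t^{1/2}))$. Thus $I\gtrsim t^{2-n}\mu(\Omega)^2$ if $r_0$ is small. On the other hand, expand $\gamma(x-y)=\sum_k(x_k-y_k)\gamma(e_k)$. This writes $I$ as the real part of a sum of $2n$ matrix coefficients of the above operator on $L^2(\Omega,\mu)$. In each of them one spinor has pointwise length $1$, and the other has length at most $t$. Hence $I\leq2nt\,\mu(\Omega)J(\Omega)$, and (a) follows.

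(b) We first find finitely many smooth endomorphisms $U_a$ of the spinor bundle such that
\begin{equation}\label{flip}
\sum_aU_a^*\gamma(\xi)U_a=-\gamma(\xi)\ \text{ for all }\xi,\qquad\sum_aU_a^*U_a\leq3.
\end{equation}
If $n=2$, Clifford multiplication by the area form will do. If $n\geq3$, multiply local orthonormal frames by cut-off functions whose squares add up to one. This gives global vector fields $X_a$ with $\sum_a\langle X_a,\xi\rangle X_a=\xi$ and $\sum_a|X_a|^2=n$. Since
\begin{equation*}
\gamma(X)^*\gamma(\xi)\gamma(X)=2\langle X,\xi\rangle\gamma(X)-|X|^2\gamma(\xi),
\end{equation*}
the endomorphisms $U_a=\gamma(X_a)/\sqrt{n-2}$ satisfy (\ref{flip}), with $\sum_aU_a^*U_a=n/(n-2)$.

By (\ref{flip}), the operator $E=G+\sum_aU_a^*GU_a$ has order $-2$. The $U_a$ commute with $f$ and do not enlarge supports, so
\begin{equation*}
J^\mp(\Omega)\leq3J^\pm(\Omega)+\|\one_\Omega f^{1/2}Ef^{1/2}\one_\Omega\|.
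\end{equation*}
Apply Schur's test on $L^2(\Omega,\mu)$, and then part (a) to the sets $\Omega\cap B(x,2^{1-p}t)$. The last norm is
\begin{equation*}
\lesssim\sup_{x\in\Omega}\int_\Omega d(x,y)^{3/2-n}d\mu(y)\lesssim\sum_{p\geq0}(2^{-p}t)^{3/2-n}(2^{-p}t)^{n-1}J(\Omega)\lesssim t^{1/2}J(\Omega).
\end{equation*}
After decreasing $r_0$ it is at most $J(\Omega)/2$. Then $J(\Omega)\leq6J^\pm(\Omega)$ for both signs.
\end{proof}

\subsection*{A Hardy inequality with many poles.} Given a spinor $u$, put $v=|u|$ and
\begin{equation*}
[v]_\Omega^2=\iint_{\Omega\times\Omega}\frac{|v(x)-v(y)|^2}{d(x,y)^{n+1}}.
\end{equation*}
The usual description of $H^{1/2}$ by difference quotients gives $[v]_M\lesssim\|u\|_{1/2}$. For a ball $B$ of radius $\ell\leq3\operatorname{diam}M$, which has volume $\asymp\ell^n$, set
\begin{equation*}
\mathcal{A}(B)^2=\frac{\ell^{n-1}}{\Vol(B)}\int_Bv^2,\qquad\mathcal{E}(B)^2=\frac{1}{\ell^{n+1}}\iint_{B\times B}|v(x)-v(y)|^2\lesssim[v]_B^2.
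\end{equation*}
Write $cB$ for the concentric ball of radius $c\ell$. Minkowski's inequality for the normalized measure on $\frac12B\times B$, applied to $v(x)=v(y)+(v(x)-v(y))$, yields
\begin{equation}\label{halving}
\mathcal{A}(\tfrac12B)\leq2^{-(n-1)/2}\mathcal{A}(B)+C\,\mathcal{E}(B).
\end{equation}

\begin{lemma}\label{hardy}
For each set $Z\subset M$ of $m\geq1$ points there is a bounded function $W\geq0$ with $\int W^n\lesssim m$ such that
\begin{equation*}
\int\frac{|u|^2}{d(\cdot,Z)}\lesssim\|u\|_{1/2}^2+\int W|u|^2\quad\text{for all smooth }u.
\end{equation*}
Moreover $\int d(\cdot,Z)^{-1}\lesssim m^{1/n}$.
\end{lemma}
\begin{proof}
Let $\ell_p=2^{-p}\operatorname{diam}M$ for $p\geq0$. Choose $Z_0\subset Z_1\subset\dots\subset Z$ such that $Z_p$ is a maximal subset of $Z$ with mutual distances greater than $\ell_p$. For $z\in Z_p$ put $B_{z,p}=B(z,3\ell_p)$. For each $p$, these balls have overlap $\lesssim1$ and cover the set where $d(\cdot,Z)\leq\ell_p$. Let $p(z)$ be the first index with $z\in Z_p$. Splitting $M$ according to the size of $d(\cdot,Z)$, we get
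\begin{equation*}
\int\frac{v^2}{d(\cdot,Z)}\lesssim\sum_{z\in Z}\sum_{p\geq p(z)}\mathcal{A}(B_{z,p})^2\lesssim\sum_{z\in Z}\mathcal{A}(B_{z,p(z)})^2+\sum_{p\geq0}\sum_{z\in Z_p}\mathcal{E}(B_{z,p})^2.
\end{equation*}
The second inequality follows by iterating (\ref{halving}) and applying Young's inequality for sequences, since $2^{-(n-1)/2}<1$.

A pair $(x,y)$ lies in $B_{z,p}\times B_{z,p}$ for a bounded number of $z\in Z_p$, and for none unless $d(x,y)\leq6\ell_p$. The double sum on the right is therefore $\lesssim[v]_M^2$. The remaining sum is $\lesssim\int Wv^2$, where
\begin{equation*}
W=\sum_{z\in Z}\ell_{p(z)}^{-1}\one_{B_{z,p(z)}}.
\end{equation*}
A point lies in a bounded number of these balls of each size, so at each point $W$ is bounded by a constant times its largest term. Thus $W^n\lesssim\sum_z\ell_{p(z)}^{-n}\one_{B_{z,p(z)}}$, and $\int W^n\lesssim m$.

For the last claim, the set where $d(\cdot,Z)^{-1}>s$ has volume $\lesssim\min(1,ms^{-n})$; integrate in $s$.
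\end{proof}

\subsection*{From local norms to singular values.} We can now bound all singular values of $K$ in terms of the local norms. The radius function in the proof is modelled on the auxiliary function of Shen \cite{She}, with $J$ in place of an average of the potential.

\begin{prop}\label{global}
Let $\sigma>0$ and let $m\geq1$ be an integer. Suppose that there are no $m$ pairwise disjoint balls $B$ of radius at most $r_0$ with $J(B)>\sigma$. Then for all $k\geq1$
\begin{equation*}
s_k(K)\lesssim\sigma\Big(1+\Big(\frac mk\Big)^{1/n}\Big).
\end{equation*}
\end{prop}
\begin{proof}
\textit{Step 1: the radius function.} Define
\begin{equation*}
r(x)=\sup\{t\leq r_0:\ J(B(x,t))\leq\sigma\}.
\end{equation*}
Schur's test gives $J(B(x,t))\lesssim t\max f$, so $r$ is positive. It is $1$-Lipschitz because $J$ is monotone. If $x$ belongs to the compact set $M'=\{r\leq r_0/2\}$, then $J(B(x,2r(x)))>\sigma$.

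Choose points $z_1,z_2,\ldots\in M'$ successively, letting $z_i$ minimize $r$ on the compact set
\begin{equation*}
\{x\in M':\ d(x,z_l)\geq2r(x)+2r(z_l)\text{ for all }l<i\}
\end{equation*}
as long as this set is non-empty. The balls $B(z_i,2r(z_i))$ are disjoint, so fewer than $m$ points are chosen. Given $x\in M'$, take the first $i$ with $d(x,z_i)<2r(x)+2r(z_i)$. Then $x$ was a competitor at step $i$, so $r(z_i)\leq r(x)$ and $d(x,z_i)\leq4r(x)$. Adding a fixed finite $r_0$-dense set, we obtain a non-empty set $Z$ of $\lesssim m$ points with $d(\cdot,Z)\leq4r$ on all of $M$. Lemmas \ref{hardy} and \ref{weights} now give
\begin{equation}\label{model}
s_k(r^{-1/2}Gr^{-1/2})\lesssim1+(m/k)^{1/n},\qquad\int r^{-1}\lesssim m^{1/n}.
\end{equation}

\textit{Step 2: a covering.} By Vitali's lemma, $M$ is covered by finitely many balls $B_i=B(x_i,t_i)$, with $t_i=r(x_i)/10$, such that the balls $\frac15B_i$ are disjoint. Since $r$ is $1$-Lipschitz, $r\asymp t_i$ on $4B_i$. So if $4B_i$ meets $4B_l$ then $t_i\asymp t_l$, and by comparing volumes each $4B_i$ meets only a bounded number of the others. We have $J(4B_i)\leq\sigma$. Lemma \ref{local}(a) and (\ref{model}) give
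\begin{equation}\label{mass}
\mu(4B_i)\lesssim\sigma t_i^{n-1},\qquad\mu(M)\lesssim\sigma\sum_it_i^{n-1}\lesssim\sigma\int r^{-1}\lesssim\sigma m^{1/n}.
\end{equation}
Partition $M$ into measurable sets $\Omega_i\subset B_i$. Choose smooth functions $0\leq\chi_i\leq1$, equal to $1$ on $2B_i$ and supported in $3B_i$, with $|d\chi_i|\lesssim t_i^{-1}$.

\textit{Step 3: splitting the Green operator.} For a smooth spinor $\psi$,
\begin{equation*}
\chi_i\psi=GD(\chi_i\psi)+\Pi\chi_i\psi=G\chi_iD\psi+\big(G\gamma(d\chi_i)+\Pi\chi_i\big)\psi.
\end{equation*}
Multiplying by $\one_{\Omega_i}$ and summing, we find $1=LD+R$, where
\begin{equation*}
L=\sum_i\one_{\Omega_i}G\chi_i,\qquad R=\sum_i\one_{\Omega_i}\big(G\gamma(d\chi_i)+\Pi\chi_i\big).
\end{equation*}
Hence $G=L(1-\Pi)+RG$. Its adjoint reads $G=(1-\Pi)L^*+GR^*$. Substituting the second identity in the last term of the first gives
\begin{equation}\label{split}
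G=L+RL^*-(L\Pi+R\Pi L^*)+RGR^*.
\end{equation}
For $x\in\Omega_i$, the kernels $L(x,\cdot)$ and $R(x,\cdot)$ are supported in $3B_i$. The kernel of $\Pi$ is bounded, and the support of $d\chi_i$ is at distance at least $t_i$ from $\Omega_i$. Therefore
\begin{equation}\label{LR}
\int|L(x,y)|\,dy\lesssim t_i,\qquad|R(x,y)|\lesssim t_i^{-n}\qquad(x\in\Omega_i).
\end{equation}

\textit{Step 4: the four terms.} Multiply (\ref{split}) by $f^{1/2}$ on both sides, and call the result $K=K_1+K_2-K_3+K_4$. The first term is $K_1=\sum_i\one_{\Omega_i}K\chi_i$, so
\begin{equation*}
\|K_1\phi\|^2=\sum_i\|\one_{\Omega_i}K\chi_i\phi\|^2\leq\sigma^2\sum_i\|\chi_i\phi\|^2\lesssim\sigma^2\|\phi\|^2.
\end{equation*}

The kernel of $RL^*$ vanishes on $\Omega_i\times\Omega_l$ unless $3B_i$ meets $3B_l$. In that case it is $\lesssim t_i^{-n}t_l\asymp t_i^{1-n}$ by (\ref{LR}). Schur's test on $L^2(\mu)$ and (\ref{mass}) give $\|K_2\|\lesssim\sigma$.

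By (\ref{LR}), the kernel of $L\Pi+R\Pi L^*$ is $\lesssim1$. Hence $\|K_3\|\lesssim\mu(M)\lesssim\sigma m^{1/n}$. As $K_3$ has rank at most $2h$, it follows that $s_k(K_3)\lesssim\sigma(m/k)^{1/n}$ for every $k$.

Finally, $K_4=F(r^{-1/2}Gr^{-1/2})F^*$ with $F=f^{1/2}Rr^{1/2}$. By (\ref{LR}), (\ref{mass}) and Cauchy--Schwarz,
\begin{equation*}
\|F\phi\|^2\lesssim\sum_i\mu(\Omega_i)\,t_i^{1-2n}\Big(\int_{3B_i}|\phi|\Big)^2\lesssim\sigma\sum_i\int_{3B_i}|\phi|^2\lesssim\sigma\|\phi\|^2.
\end{equation*}
So $s_k(K_4)\lesssim\sigma(1+(m/k)^{1/n})$ by (\ref{model}). The proposition follows from
\begin{equation*}
s_k(K)\leq\|K_1\|+\|K_2\|+s_l(K_3)+s_l(K_4),\qquad l=\lceil k/2\rceil.\qedhere
\end{equation*}
\end{proof}

\subsection*{Proof of the main result.} Fix a sign $\varepsilon$ and an index $j$. By Lemma \ref{local}(b) there is a constant $C_0$ with $J(B)\leq C_0J^\varepsilon(B)$ for all balls of radius at most $r_0$. Set $\sigma=C_0S_j^\varepsilon/j$. If $j$ disjoint such balls had $J(B)>\sigma$, they would carry orthonormal spinors $\phi_1,\dots,\phi_j$ with $\varepsilon\langle K\phi_i,\phi_i\rangle>S_j^\varepsilon/j$, contradicting (\ref{fan}). So Proposition \ref{global} applies with $m=j$, and
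\begin{equation}\label{average}
s_k(K)\lesssim\Big(\frac jk\Big)^{1/n}\frac{S_j^\varepsilon}{j}\qquad(k\leq j).
\end{equation}

We need to replace the average $S_j^\varepsilon/j$ by the eigenvalue $\kappa_j^\varepsilon$. Let $\tau\geq2$ be an integer. Apply (\ref{average}) with $j=\tau l$ and sum over $k\leq l$. Since $1/n<1$, we get
\begin{equation*}
S_l^\varepsilon\leq\sum_{k\leq l}s_k(K)\lesssim l^{1-1/n}(\tau l)^{1/n-1}S_{\tau l}^\varepsilon=\tau^{1/n-1}S_{\tau l}^\varepsilon.
\end{equation*}
We can thus fix $\tau$, independently of $f$ and $l$, so that $S_l^\varepsilon\leq\frac12S_{\tau l}^\varepsilon$. Then
\begin{equation}\label{last}
S_l^\varepsilon\leq S_{\tau l}^\varepsilon-S_l^\varepsilon\leq\tau l\,\kappa_l^\varepsilon\qquad\text{for all }l\geq1.
\end{equation}
Now use (\ref{average}) and (\ref{last}) with index $j+h\leq(1+h)j$, and then (\ref{interlace}). For $k\leq j$,
\begin{equation}\label{final}
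s_k(K)\lesssim\Big(\frac jk\Big)^{1/n}\kappa_{j+h}^\varepsilon\leq\Big(\frac jk\Big)^{1/n}\frac{1}{\lambda_j^\varepsilon(g)}.
\end{equation}
The left side is at least $1/\lambda_k^{\varepsilon'}(g)$, again by (\ref{interlace}). This proves Theorem \ref{main}.\qed

\subsection*{Proof of the converse.} We use the standard device of concentrating the conformal factor in many small bubbles. Put $b_k=1/a_k$ and $V_k=kb_k^n$. Then $b_k$ is non-increasing, and (\ref{admissible}) says that $V_1\leq\dots\leq V_N\leq V$. Let $k_1=1$, and let $k_{q+1}$ be the first index $k\leq N$ with $V_k\geq2V_{k_q}$, as long as there is one. Form a finite list of sizes $\beta_i$ as follows. For each $q$ include a group of $k_q$ copies of $b_{k_q}$, and then add $\lceil V/b_N^n\rceil$ copies of $b_N$. The first $q$ groups contribute at most $2V_{k_q}$ to $\sum_i\beta_i^n$, and the whole sum lies between $V$ and $4V$.

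Choose disjoint balls $B(p_i,\delta)$ with $\delta\leq r_0$, one for each size. Fix a smooth function $\theta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $\eta=2^{-P-1}\delta$, where the integer $P\geq1$ is so large that
\begin{equation*}
\eta\leq b_N,\qquad\eta^n\leq V,\qquad2^{-P(n-1)}\leq\delta.
\end{equation*}
Define $g=f^2g_0$ by
\begin{equation*}
f=\eta+\sum_if_i,\qquad f_i=\frac{\beta_i}{\eta}\,\theta\Big(\frac{d(p_i,\cdot)}{\eta}\Big).
\end{equation*}
The $f_i$ have disjoint supports and $\int f_i^n\asymp\beta_i^n$, so $\Vol(M,g)=\int f^n\asymp V$. Fix $k\leq N$, and let $q$ be the last index with $k_q\leq k$. Then $V_{k_q}\leq V_k<2V_{k_q}$.

We first bound $\lambda_k^\pm(g)$ from below. Let $W$ be the sum of the $f_i$ in the first $q$ groups, so that $\int W^n\lesssim V_k$. All the remaining sizes are at most $b_k$. Iterating (\ref{halving}) $P$ times, starting from $B(p_i,\delta)$, gives for $v=|u|$
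\begin{equation*}
\frac1\eta\int_{B(p_i,2\eta)}v^2\lesssim[v]_{B(p_i,\delta)}^2+\frac{2^{-P(n-1)}}{\delta}\int_{B(p_i,\delta)}v^2.
\end{equation*}
The last coefficient is at most $1$, and the balls $B(p_i,\delta)$ are disjoint. Summing over the remaining bubbles and using $\eta\leq b_k$, we obtain $\int(f-W)|u|^2\lesssim b_k\|u\|_{1/2}^2$. By (\ref{interlace}) and Lemma \ref{weights},
\begin{equation*}
\frac{1}{\lambda_k^\pm(g)}\leq s_k(K)\lesssim b_k+(V_k/k)^{1/n}=2b_k.
\end{equation*}

For the opposite bound, consider the $k_q$ disjoint balls $B(p_i,\eta)$ of the $q$-th group. Each has $\mu$-measure $\gtrsim b_{k_q}\eta^{n-1}$, and so has $J^+\gtrsim b_{k_q}$ by Lemma \ref{local}. By (\ref{fan}) we get $S_{k_q}^+\gtrsim k_qb_{k_q}$, and then $s_{k_q}(K)\geq\kappa_{k_q}^+\gtrsim b_{k_q}$ by (\ref{last}). Now (\ref{final}) gives
\begin{equation*}
\frac{1}{\lambda_k^\pm(g)}\gtrsim\Big(\frac{k_q}{k}\Big)^{1/n}b_{k_q}=\Big(\frac{V_{k_q}}{k}\Big)^{1/n}\geq2^{-1/n}b_k.
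\end{equation*}
Thus $\lambda_k^\pm(g)\asymp a_k$ for all $k\leq N$. Rescaling $g$ by a constant $\asymp1$ makes its volume equal to $V$, and Theorem \ref{converse} follows.\qed

\medskip
It remains to justify the claim made after Theorem \ref{converse}. Given any $g=f^2g_0$, put
\begin{equation*}
a_k=\min_{i\leq k}\,(k/i)^{1/n}\lambda_i^+(g).
\end{equation*}
Then $a_{k+1}$ is the smaller of $(1+1/k)^{1/n}a_k$ and $\lambda_{k+1}^+(g)$. So the sequence is non-decreasing and satisfies the first condition in (\ref{admissible}). By Theorem \ref{main}, $a_k\asymp\lambda_k^\pm(g)$. Lemma \ref{weights} with $w=W=f$ and $\alpha=0$ gives $\Vol(M,g)\,a_N^n\gtrsim N$. After multiplying all the $a_k$ by a fixed constant, the second condition in (\ref{admissible}) holds as well.

\begin{remark}
The argument uses only conformal covariance and the principal symbol of $D$, so it applies equally to spin$^c$ and twisted Dirac operators with a fixed auxiliary connection. Our constants are not explicit in general, but one of them is on the round conformal sphere. There, stereographic projection replaces $G$ by the Euclidean Green operator, and with a constant frame the error $E$ in Lemma \ref{local} vanishes. Hence for $n\geq3$ every metric conformal to the round one satisfies
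\begin{equation*}
\frac{n-2}{n}\leq\frac{\lambda_1^+}{\lambda_1^-}\leq\frac{n}{n-2}.
\end{equation*}
We do not know whether this is sharp when $n\equiv3\pmod4$, the only case in which the ratio can differ from $1$. More generally, Theorems \ref{main} and \ref{converse} describe the set of possible spectra only up to bounded factors, and it would be interesting to find its exact boundary for some conformal class.
\end{remark}

\vspace{0.5cm}

\end{document}
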